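# The total variation phase transition for the uncovered set of random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run simple random walk on $\mathbb Z_N^d$, $d\ge3$, for a fraction $\alpha$ of its cover time. We prove that the unvisited set is asymptotically i.i.d. in total variation exactly when $\alpha>(1+p_d)/2$, where $p_d$ is the return probability on $\mathbb Z^d$, and we find the limit profile in the critical window. This answers a question of Miller and Sousi. We also determine the threshold for all bounded-degree vertex-transitive graphs with $n$ vertices and diameter $n^{\beta+o(1)}$, $\beta<1/2$. There is a second transition at $\max(1/2,2\beta)$. Above it the unvisited set is asymptotically a union of independent clusters, and below it no finitely dependent approximation exists. The method also gives the sharp threshold for the high points of the Gaussian free field.

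## 1. Introduction

Let $X$ be simple random walk on $\mathbb Z_N^d$, $d\ge3$, with a uniform starting point, and let $U_t$ be the complement of $\{X_0,\dots,X_t\}$. Write $n=N^d$, let $g_d(\cdot)$ be the Green function of $\mathbb Z^d$, and put
$$p_d=1-\frac1{g_d(0)},\qquad \alpha_*(d)=\frac{1+p_d}2 .$$
The cover time is asymptotic to $g_d(0)\,n\log n$. At a fraction $\alpha$ of this time, $U_t$ has density $n^{-\alpha+o(1)}$. When is it close in total variation to an i.i.d. set? The best previous results are the following.

* Miller and Sousi [MS] proved that the distance tends to $1$ for $\alpha<\alpha_*(d)$ and to $0$ for $\alpha$ near $1$. They asked for the threshold and for the law below it (Questions 1 and 2).
* Olesker-Taylor and Sousi [OS] proved convergence to $0$ for $\alpha>\frac34(d-\frac23)/(d-1)$, and the same for the high points of the Gaussian free field.
* Prévost, Rodriguez and Sousi [PRS] proved a transition at $\alpha_*(d)$ in a weaker, "sprinkled" sense: $U_t$ is sandwiched between two i.i.d. sets of slightly different densities. In the same sense they described $U_t$ by independent clusters for all $\alpha>1/2$.
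* Berestycki, Hermon and Teyssier [BHT1] treated bounded-degree vertex-transitive graphs in the cover time window ($\alpha=1$). There the i.i.d. approximation holds if and only if $\mathrm{diam}^2\log n=o(n)$. They record the total variation transition on the torus as open, and expect it at $\alpha_*(d)$.

We prove this conjecture. Throughout, $U=U_t$ and $p=\mathbb P(x\in U)$, and $\mathcal B$ contains each vertex independently with probability $p$.

**Theorem 1.** *Let $d\geq3$ and $t=\lfloor\alpha_N\, g_d(0)\,n\log n\rfloor$, with $\alpha_N\to\alpha\in(0,1)$. Then*
$$d_{TV}(U,\mathcal B)\to\begin{cases}0&\text{if }\alpha>\alpha_*(d),\\ 1-\exp(-de^{-s})&\text{if }\alpha_N=\alpha_*(d)(1+s/\log n),\ s\in\mathbb R,\\ 1&\text{if }\alpha<\alpha_*(d).\end{cases}$$

### General transitive graphs

Consider a sequence of connected vertex-transitive graphs with vertex set $V$, with $|V|=n\to\infty$, degree at most $\Delta$, and diameter
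$$D=n^{\beta+o(1)},\qquad 0\le\beta<\tfrac12.$$
Put $\gamma=\max(\frac12,2\beta)$. Let $P$ be the transition matrix of simple random walk. Let $G$ be the matrix that inverts $I-P$ on mean-zero functions and kills constants, and let $g=G(x,x)$. The cover time is asymptotic to $gn\log n$ [BHT1]. We start the walk uniformly and take
$$t=(\alpha+o(1))\,gn\log n,\qquad \alpha\in(0,1).$$

Fix an integer $r\ge1$. A nonempty set $Q$ is a *cluster* of $U$ if $U\cap B(y,r)=Q$ for every $y\in Q$. Let $p_Q$ be the probability of this event. Select each set $Q$ independently with probability $p_Q$, and let $\Pi_r$ be the union of the selected sets.

Call a random set $\mathcal Z$ *$r$-dependent* if the events $\{x\in\mathcal Z\}$ all have the same probability, and $\{x\in\mathcal Z\}$ and $\{y\in\mathcal Z\}$ are independent whenever $\operatorname{dist}(x,y)>r$.

**Theorem 2.**

*(a) If $\alpha>\gamma$, then for every sufficiently large fixed $r$ there is $c>0$ with $d_{TV}(U,\Pi_r)=O(n^{-c})$.*

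*(b) If $\alpha<\gamma$ or $\alpha=\frac12$, then $d_{TV}(U,\mathcal Z)\to1$ for every fixed $r$ and every sequence of $r$-dependent sets $\mathcal Z$.*

**Theorem 3.** *Suppose, passing to a subsequence if needed, that $\alpha_*=\lim\frac12\big(1+\max_{y\ne x}G(x,y)/g\big)$ exists. Then $d_{TV}(U,\mathcal B)$ tends to $0$ if $\alpha>\max(\alpha_*,2\beta)$, and to $1$ if $\alpha<\max(\alpha_*,2\beta)$.*

We do not treat the boundary case $\alpha=2\beta>1/2$.

The obstruction at $2\beta$ is invisible under sprinkling. On $\mathbb Z_N^3$ we have $2\beta=2/3$. So the cluster description of [PRS] holds in total variation for $\alpha>2/3$ and fails in total variation for $1/2<\alpha<2/3$.

In dimension three, Theorem 1 is therefore true only because Watson's constant $p_3=0.3405\ldots$ exceeds $1/3$ [W]. On the face-centred cubic torus the return probability is $0.256\ldots$ [W]. There $\alpha_*=0.628\ldots$, but the threshold is $2/3$.

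### The Gaussian free field

Let $\phi$ be the Gaussian free field on $\{0,\dots,N\}^d$ with zero boundary condition. Its covariance is the Green function of the walk killed at the boundary. Let $n=N^d$, let $V_0$ be any set of interior vertices, and put
$$\mathcal H=\Big\{x\in V_0:\phi_x\ge\sqrt{2\alpha g_d(0)\log n}\Big\}.$$

**Theorem 4.** *If $d\ge3$ and $\alpha>\alpha_*(d)$, then the total variation distance between the law of $\mathcal H$ and the product measure with the same marginals tends to $0$.*

When $V_0$ is a macroscopic inner box, the distance tends to $1$ for $\alpha<\alpha_*(d)$ [OS, Remark 1.4]. So Theorem 4 is sharp.

### Method

The Chen–Stein method measures in $L^1$ how conditioning on $x\in U$ affects the rest of $U$, so its error is linear in the Green function. We measure this effect in Hellinger distance, where the error is quadratic. The Hellinger distance is bounded by a Fisher information. To estimate that, we cut the walk into long blocks and ask how much one learns about a block from its trace on the few points that the other blocks leave almost uncovered.

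Information functionals were used for Poisson approximation of sums in [KHJ]. For the Palm form of the Chen–Stein method see [CX].

**Conventions.** Constants $c,C>0$ do not depend on $n$, and $n$ is large. We write $a\lesssim b$, or $a=\tilde O(b)$, if $|a|\le n^{o(1)}b$, uniformly in all vertices and sets involved. A quantity is *negligible* if it is $O(n^{-j})$ for every $j$.

## 2. Three general lemmas

For finite measures on a finite set, let $\mathrm H(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$. Then $\mathrm H^2$ is jointly convex and at most $\|\mu-\nu\|_1$. For an event $E$ and a finite-valued random variable $S$, put
$$\mathcal D(E;S)=\mathbb E\Big(\sqrt{\mathbb P(E|S)}-\sqrt{\mathbb P(E)}\Big)^2=\mathbb P(E)\,\mathrm H^2\big(\mathrm{Law}(S|E),\mathrm{Law}(S)\big).$$
Expanding the square and using Jensen's inequality shows that $\mathcal D$ can only increase when information is added to $S$. It also shows that for every real $b$,
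$$\mathcal D(E;S)\le2\operatorname{Var}\sqrt{\mathbb P(E|S)}\le2\,\mathbb E\big(\sqrt{\mathbb P(E|S)}-b\big)^2.\tag{2.1}$$

**Lemma 2.1.** *Let $\eta=(\eta_i)$ be a finite family of indicators with law $\mu$ and means $\pi_i\le\frac12$. Let $\nu$ be the product of its marginals, and let $\eta_{-i}=(\eta_j)_{j\ne i}$. Then*
$$d_{TV}(\mu,\nu)^2\le8\sum_i\mathcal D(\eta_i=1;\eta_{-i}).$$

*Proof.* Discard the indices with $\pi_i=0$, and let $f=\sqrt{d\mu/d\nu}$. Write $f_{i,0}$ and $f_{i,1}$ for $f$ with coordinate $i$ set to $0$ and to $1$. The Cauchy–Schwarz and Efron–Stein inequalities give
$$d_{TV}(\mu,\nu)^2\le1-(\mathbb E_\nu f)^2=\operatorname{Var}_\nu f\le\sum_i\pi_i(1-\pi_i)\,\mathbb E_\nu(f_{i,1}-f_{i,0})^2.$$
Let $\bar f_i=(\pi_if_{i,1}^2+(1-\pi_i)f_{i,0}^2)^{1/2}$. Since $f_{i,1}+\bar f_i\le2(f_{i,0}+f_{i,1})$, we have $|f_{i,1}-\bar f_i|\ge\frac12(1-\pi_i)|f_{i,1}-f_{i,0}|$. So the $i$th term is at most $8\pi_i\mathbb E_\nu(f_{i,1}-\bar f_i)^2$, which equals $8\mathcal D(\eta_i=1;\eta_{-i})$. ∎

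**Lemma 2.2.** *Let $(\mathbb P_\theta)$ be a smoothly parametrised exponential family with score $\sigma_\theta$, the $\theta$-derivative of the log-density. Let $\nu_\theta$ be the law under $\mathbb P_\theta$ of a finite-valued variable $S$. Then*
$$\mathrm H(\nu_{\theta_0},\nu_{\theta_1})\le\frac12\int_{\theta_0}^{\theta_1}\big\|\mathbb E_\theta[\sigma_\theta|S]\big\|_{L^2(\mathbb P_\theta)}\,d\theta .$$

*Proof.* Integrate the identity $\partial_\theta\sqrt{\nu_\theta(s)}=\frac12\sqrt{\nu_\theta(s)}\,\mathbb E_\theta[\sigma_\theta|S=s]$ in $\ell^2$. ∎

The next lemma reduces conditioning on the whole uncovered set to a question about one covering set.

**Lemma 2.3.** *Let $(R_i,I_i)$, $1\le i\le m$, be independent pairs, where $m\ge2$, $R_i$ is a random set and $I_i\in\{0,1\}$. Let $V'$ be a finite set and $S=V'\setminus\bigcup_iR_i$. Let $W_i$ be the set of points of $V'$ that lie in at most one $R_j$ with $j\ne i$. Put $\psi_i^*=\mathbb E[I_i\,|\,W_i,R_i\cap W_i]$. Then for every $K\ge1$,*
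$$\operatorname{Var}\mathbb E\Big[\sum_iI_i\,\Big|\,S\Big]\le\sum_i\Big(6K\,\mathbb E(\psi_i^*)^2+5\,\mathbb E(|R_i\cap W_i|-K)_+\Big).$$

*Proof.* Let $\mathcal F_i$ be generated by all pairs except the $i$th. For $j\ne i$ put
$$S_i=V'\setminus\bigcup_{l\ne i}R_l,\qquad S_{ij}=V'\setminus\bigcup_{l\ne i,j}R_l,$$
$$\psi_i=\mathbb E[I_i|\mathcal F_i,R_i\cap S_i],\qquad\psi_{ij}=\mathbb E[I_i|\mathcal F_i,R_i\cap S_{ij}].$$
Let $\chi_i=\psi_i-\mathbb EI_i$ and $\chi_{ij}=\psi_{ij}-\mathbb EI_i$. Since $S=S_i\setminus(R_i\cap S_i)$, the tower property and Jensen's inequality bound the variance in the statement by $\mathbb E(\sum_i\chi_i)^2$.

Both $\chi_i$ and $\chi_{ij}$ have mean zero given $\mathcal F_i$. By independence, $\chi_{ij}$ is $\mathcal F_j$-measurable. Hence $\mathbb E\chi_i\chi_j=\mathbb E(\chi_i-\chi_{ij})(\chi_j-\chi_{ji})$ for $i\ne j$, and so
$$\mathbb E\Big(\sum_i\chi_i\Big)^2\le\sum_i\Big(\mathbb E\psi_i^2+\sum_{j\ne i}\mathbb E(\psi_{ij}-\psi_i)^2\Big).\tag{2.2}$$

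Fix $i$, and write $\mathbb E',\mathbb P'$ for conditioning on $(\mathcal F_i,R_i\cap S_i)$. Because $S_i\subset S_{ij}\subset W_i$, the sequence $\psi_i,\psi_{ij},\psi_i^*$ is a martingale. In particular $\psi_i^2\le\mathbb E'(\psi_i^*)^2$. Let $O_j$ be the event that $R_i$ meets $S_{ij}\setminus S_i$. We claim that
$$\mathbb E'(\psi_{ij}-\psi_i)^2\le\mathbb E'[(\psi_i^*)^2;O_j]+4\,\mathbb P'(O_j)\,\mathbb E'(\psi_i^*)^2 .\tag{2.3}$$

If $\mathbb P'(O_j)>\frac12$, this holds because the left side is at most $\mathbb E'(\psi_i^*)^2$. Otherwise, under $\mathbb P'$ the variable $\psi_{ij}$ equals a constant $c_j$ off $O_j$, and $0\le c_j\le2\psi_i$. The left side of (2.3) is a variance, so it is at most
$$\mathbb E'(\psi_{ij}-c_j)^2\le\mathbb E'[\psi_{ij}^2+c_j^2;O_j].$$
Jensen's inequality now gives (2.3).

The sets $S_{ij}\setminus S_i$, $j\neq i$, are disjoint subsets of $W_i$, so $\sum_j1_{O_j}\le|R_i\cap W_i|$. Since $\psi^*_i\le1$, the sum of the right side of (2.3) over $j$ is at most $5K\,\mathbb E'(\psi_i^*)^2+5\,\mathbb E'(|R_i\cap W_i|-K)_+$. Insert this in (2.2). ∎

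## 3. Random walk estimates

In Sections 3–7 we work with the *lazy* walk, and $P,G,g$ refer to it. This doubles $G$, $g$ and $t$, and leaves $\alpha$ and $\alpha_*$ unchanged. The passage back is explained at the end of this section. Let $\lambda$ be the spectral gap.

**Lemma 3.1.** *We have $\lambda\ge1/(4\Delta D^2)$. For each $\kappa\in(1,1/\gamma)$,*
$$|P^s(x,y)-1/n|\le C(1+s)^{-\kappa}e^{-\lambda s/2}\qquad(s\ge0).$$

*Proof.* Let $v(\rho)$ be the volume of a ball of radius $\rho$. Tessera and Tointon [TT, Corollary 1.5] proved the following. For each integer $j\geq1$ there is $C_j$ such that, in any vertex-transitive graph, if $\rho\ge C_j$ and $v(\rho)\le\rho^{j+1}/C_j$, then $v(\rho')\le C_j(\rho'/\rho)^jv(\rho)$ for all $\rho'\ge\rho$. Take $j=\lfloor2\kappa\rfloor$ and $\rho'=D$. As $n\ge D^{2\kappa}$, we get $v(\rho)\ge c\rho^{2\kappa}$ for all $\rho\le D$.

We now use the spectral embedding argument of [LO]. Let $M$ be the spectral projection of $I-P$ onto $(0,u]$. By transitivity $\mu(u)=M(x,x)$ does not depend on $x$. We have
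$$\sum_yP(x,y)\|M\delta_x-M\delta_y\|_2^2=2\big((I-P)M\big)(x,x)\le2u\mu(u).$$
Hence $\|M\delta_x-M\delta_y\|_2^2\le4\Delta u\mu(u)\operatorname{dist}(x,y)^2$. Thus $M(x,y)\ge\mu(u)/2$ when $\operatorname{dist}(x,y)\le\rho:=(4\Delta u)^{-1/2}$.

If $\rho\ge D$, then $\sum_yM(x,y)=0$ forces $\mu(u)=0$, which gives the bound on $\lambda$. Otherwise $\mu(u)=\sum_yM(x,y)^2$ gives $\mu(u)\le4/v(\rho)\le Cu^\kappa$. Finally,
$$|P^s(x,y)-1/n|\le P^s(x,x)-1/n\le e^{-\lambda s/2}\int e^{-us/2}\,d\mu(u).\qquad∎$$

Fix the scales
$$L=\lceil\max(\sqrt n,D^2)\log^3n\rceil=n^{\gamma+o(1)},\qquad q=L/n,\qquad\ell=\lfloor L/\log n\rfloor .$$
For $s\ge\ell/4$, the difference $P^s(x,y)-1/n$ is negligible. Put $G_L=\sum_{s=0}^LP^s$. Since $G(x,y)=\sum_{s\geq 0}(P^s(x,y)-1/n)$, we have $G_L=G+O(q)$ entrywise, and both are bounded. Moreover, for fixed $\kappa\in(1,1/\gamma)$,
$$|G(x,y)|+G_L(x,y)\le C\operatorname{dist}(x,y)^{1-\kappa}+Cq\qquad(x\neq y),\tag{3.1}$$
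$$\sum_yG(x,y)^2+\sum_yG_L(x,y)^2\lesssim Lq,\tag{3.2}$$
$$\#\{y:|G(x,y)|>\log^{-2}n\}\le(\log n)^C.\tag{3.3}$$

For (3.1), use $P^s(x,y)=0$ when $s<\operatorname{dist}(x,y)$. For (3.2), note that
$$\sum_yG(x,y)^2=\sum_s(s+1)(P^s(x,x)-1/n)\le CD^{2(2-\kappa)},$$
and let $\kappa\uparrow1/\gamma$. For (3.3), use $|G(x,y)|\le\sum_{s<s_0}P^s(x,y)+s_0/n+Cs_0^{1-\kappa}$ with $s_0=\lceil(\log n)^{3/(\kappa-1)}\rceil$. The first term sums to $s_0$ over $y$.

For a nonempty set $F$ of bounded size, the matrix $G_F=(G(x,y))_{x,y\in F}$ has eigenvalues in $[1-|F|/n,\,C]$. Define
$$e_F=G_F^{-1}\mathbf 1,\qquad\operatorname{cap}F=\sum_{x\in F}e_F(x),\qquad f_F=1-Ge_F.$$
Thus $\operatorname{cap}\{x\}=1/g$ and $\operatorname{cap}\{x,y\}=2/(g+G(x,y))$. From now on, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the uniform probability measure on $V$. The next lemma is a form of the refined Aldous–Brown estimate of [BHT2].

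**Lemma 3.2.** *For $|F|=O(1)$ and $t\asymp n\log n$,*
$$\mathbb P(F\subset U_t)=(1+\tilde O(q^2))\exp(-t\operatorname{cap}(F)/n).$$
*In particular $p=n^{-\alpha+o(1)}$.*

*Proof.* Let $P_F$ be the restriction of $P$ to $F^c$. Let $\mu_0\le\mu_1\le\cdots$ be the eigenvalues of $I-P_F$, with orthonormal eigenfunctions $\omega_i$, and put $b_i=\langle1,\omega_i\rangle$. By interlacing, $\mu_1\ge\lambda$.

The function $f_F$ vanishes on $F$ and satisfies $(I-P_F)f_F=a$ off $F$, where $a=\operatorname{cap}(F)/n$. Hence, by (3.2),
$$\sum_ib_i^2(a/\mu_i-1)^2=\|f_F-1_{F^c}\|^2\lesssim q^2 .$$
For $i\ge1$ we have $a/\mu_i=o(1)$. Therefore $\sum_{i\ge1}b_i^2\lesssim q^2$, and since $q^2\ge1/n$, also $1-b_0^2\lesssim q^2$.

The identity $1=\langle f_F,1\rangle=\sum_iab_i^2/\mu_i$ now gives $\mu_0=a(1+\tilde O(q^2))$. Finally $\mathbb P(F\subset U_t)=\sum_ib_i^2(1-\mu_i)^t$, and the total of the terms with $i\ge1$ is negligible. ∎

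**Changing the time.** The probability that $x$ is first visited at time $j$ is at most $\frac2n\mathbb P(x\in U_{j-L})$. So for $s\le L$,
$$\mathbb E|U_{t-s}\setminus U_{t+s}|\le Csp.\tag{3.4}$$
Couple the lazy and non-lazy walks in the usual way. Up to negligible probability, the $j$th move of the lazy walk occurs within $\sqrt j\log n$ of time $2j$, for $j\asymp n\log n$. So the two uncovered sets differ by $\tilde O(p\sqrt n)$ vertices in expectation. Rounding $t$ to a multiple of $L$ changes $O(pL)$ vertices in expectation.

When $\alpha>\gamma$, both quantities are $O(n^{-c})$. So is the resulting $\ell^1$ change in $(p_Q)$, because changing one vertex affects boundedly many sets $Q$. Thus for Theorem 2(a) we may assume that the walk is lazy and that $t=mL$ for an integer $m$.

## 4. What the trace of one block reveals

In Sections 4–6 we assume $\alpha>\gamma$. Using (3.1), choose constants in this order:

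* $\alpha'\in(\gamma,\alpha)$, and $\epsilon>0$ with $(1-\epsilon)^3\alpha>\alpha'$;
* an integer $k$ with $k(\alpha'-\gamma)>10$;
* an integer $\rho$ with $G_L(y,z)\le\epsilon/(4k)$ whenever $\operatorname{dist}(y,z)>\rho$, and $K=k\Delta^{\rho+1}$;
* an integer $\rho_1$ with $G_L(y,z)\le1/(10K)$ whenever $\operatorname{dist}(y,z)>\rho_1$, and $\rho_2=K\Delta^{\rho_1+1}$.

A set $F$ is *scattered* if $1\le|F|\le k$ and its points are at mutual distances greater than $\rho$. A random set $W$ is *thin* if $\mathbb P(F\subset W)\le n^{-\alpha'|F|}$ for every scattered $F$.

Any $K$ points contain a scattered set of size $k$. So for thin $W$ and deterministic $Z$, a union bound gives
$$\mathbb P(|Z\cap W|\ge K)\le n^{-10}\qquad\text{whenever }|Z|\le K(L+1).\tag{4.1}$$

Let $\mathbf P_{a,b}$ be the law of the bridge of length $L$ from $a$ to $b$, and let $R$ be its range. For a deterministic set $W$ put
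$$\Phi_x(a,b,W)=\mathbf E_{a,b}\big[\mathbf P_{a,b}(x\in R\,|\,R\cap W)^2\big].$$
A block visits $x$ with probability of order $q$. The next proposition says that this stays true, in $L^2$, after its trace on a thin set is revealed.

**Proposition 4.1.** *For each $x$ there is a function $\Psi_x$ with $\mathbb E\Psi_x(X_0,X_L)\lesssim q^2$ such that*
$$\mathbb E\,\Phi_x(a,b,W)\le\Psi_x(a,b)$$
*for all $a,b$ and every thin random set $W$ disjoint from $B(x,\rho_1)$.*

*Proof.* **Step 1: thin sets are easy to avoid.** Call a deterministic set $W$ *good* if:

(i) every ball of radius $\rho_1+\rho_2$ contains fewer than $K$ points of $W$;

(ii) from every $z$ with $\operatorname{dist}(z,W)>\rho_1$, the walk hits $W$ by time $L$ with probability at most $1/5$.

A thin set is good with probability $1-O(n^{-9})$. For (i), this follows from (4.1).

Suppose that (ii) fails at $z$, and run $K$ independent walks of length $L$ from $z$. Each point of $W$ is hit by a given walk with probability at most $1/(10K)$. So each walk in turn has conditional probability at least $1/10$ of first entering $W$ at a point where no earlier walk first entered. Hence the union of the ranges contains $K$ points of $W$ with probability at least $10^{-K}$. This union is independent of $W$. By (4.1), condition (ii) therefore fails at $z$ with probability at most $10^Kn^{-10}$.

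**Step 2: the killed kernel.** Fix a good $W$ disjoint from $B(x,\rho_1)$. Fix $T\subset W$ with $|T|<K$ and $\mathbf P_{a,b}(x\in R,\,R\cap W=T)>0$. Then $a$, $b$ and $T$ lie in the component $\Omega$ of $x$ in $V\setminus(W\setminus T)$. Let $\hat P$ be the restriction of $P$ to $\Omega$. We claim that
$$c/n\le\hat P^s(y,z)\le2/n\qquad(y,z\in\Omega,\ \ell\le s\le L).\tag{4.2}$$

The upper bound follows from mixing. For the lower bound, follow a self-avoiding path in $\Omega$ from $y$ to $x$. By (i), within $\rho_2$ steps it reaches a vertex $y'$ with $\operatorname{dist}(y',W)>\rho_1$. By laziness, $\hat P^{\rho_2}(y,y')\ge c$. Choose $z'$ similarly for $z$.

A path of length $s'=s-2\rho_2$ from $y'$ to $z'$ that meets $W$ does so in its first half or in its second half. By (ii), mixing and reversibility, each case contributes at most $(\frac15+o(1))/n$ to $P^{s'}(y',z')$. So $\hat P^{s'}(y',z')\ge1/(2n)$, and (4.2) follows.

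Put $\Gamma=\sum_{s=0}^L\hat P^s$. By (4.2), for $y,z\in\Omega$,
$$cq\le\Gamma(y,z)\le G_L(y,z),\qquad\sum_{s\le2\ell}\hat P^s(y,z)\ge\frac{c\,\Gamma(y,z)}{\log n}.\tag{4.3}$$

**Step 3: removing the visit to $x$.** On $\{x\in R\}$, list the points of $R\cap W$ as $y_1,\dots,y_h$ in order of first visit. Put $y_0=a$ and $y_{h+1}=b$. Let $j$ be the number of points of $W$ visited before the first visit to $x$. Let $E_{y,z}$ be the event that $x\in R$ and $(y_j,y_{j+1})=(y,z)$. Write
$$u(y)=G_L(x,y),\qquad w(y,z)=\min\{1,\,u(y)u(z)/q\}.$$
We claim that
$$\mathbf P_{a,b}(E_{y,z}\,|\,R\cap W=T)\lesssim w(y,z).\tag{4.4}$$

There are boundedly many orderings of $T$ and values of $j$. Fix one choice with $(y_j,y_{j+1})=(y,z)$, and put
$$\Xi=\prod_{0\le i\le h,\ i\ne j}\Gamma(y_i,y_{i+1}).$$

Consider the event that the walk from $a$ stays in $\Omega$, visits $y_1,\dots,y_j,x,y_{j+1},\dots,y_h$ in this order, and is at $b$ at time $L$. Its probability is at most a sum of products of $h+2$ kernels $\hat P^{s_i}$, over durations with $\sum s_i=L$. One duration is at least $\ell$. By (4.2) and (4.3), that factor is at most $C/(nq)$ times the corresponding entry of $\Gamma$. Summing freely over the other durations bounds the probability by
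$$\frac{C}{nq}\,\Xi\,u(y)u(z).\tag{4.5}$$

Next we bound the probability of the conditioning event from below. Let $\mathcal N$ be the number of tuples $0\le s_1\le\dots\le s_h\le L$ with $X_{s_i}=y_i$ for all $i$. Give each link $y_i\to y_{i+1}$ with $i\ne j$ a duration at most $2\ell$, and give the remaining time to link $j$. By (4.2) and (4.3),
$$\mathbb E_a[\mathcal N;\,R\cap W=T,\ X_L=b]\ge\frac{c\,\Xi}{n\log^Kn}.$$

The number of visits to a vertex by time $L$ has bounded mean from every starting point, hence an exponential tail. So $\mathcal N\le\log^{2K}n$ outside an event of negligible probability. Also $\mathcal N\le n^K$ always, and $\Xi\ge(cq)^K$. Therefore
$$\mathbb P_a(R\cap W=T,\ X_L=b)\ge\frac{c\,\Xi}{n\log^{3K}n}.$$
Dividing (4.5) by this bound proves (4.4).

**Step 4: summation.** Write $y\to x\to z$ for the event that the path visits these vertices in this order. It contains $E_{y,z}$. Given $R\cap W=T$ with $|T|<K$, the event $\{x\in R\}$ is a union of at most $K^2$ events $E_{y,z}$. By Cauchy–Schwarz and (4.4), for good $W$,
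$$\Phi_x(a,b,W)\lesssim\mathbf P_{a,b}(|R\cap W|\ge K)+\sum_{y\in W\cup\{a\}}\ \sum_{z\in W\cup\{b\}}\tau(y,z),$$
where $\tau(y,z)=\mathbf P_{a,b}(y\to x\to z)\,w(y,z)$.

For thin $W$ we have $\mathbb P(y\in W)\le L^{-1}$, and $\mathbb P(y,z\in W)\le L^{-2}$ if $\operatorname{dist}(y,z)>\rho$. By Step 1 and (4.1), we may therefore take $\Psi_x(a,b)$ to be $n^{o(1)}$ times
$$n^{-9}+\frac1{L^2}\sum_{y,z}\tau(y,z)+\frac1L\sum_{\operatorname{dist}(y,z)\le\rho}\tau(y,z)+\frac1L\sum_z\big(\tau(a,z)+\tau(z,b)\big)+\tau(a,b).$$

It remains to average over $(a,b)=(X_0,X_L)$. For the stationary walk of length $L$,
$$\mathbb P(y\to x\to z)\le2q\,u(y)u(z),\qquad\mathbb P(X_0=a,\ a\to x\to z)\le\frac{u(a)u(z)}n,$$
and the time reversal of the second bound also holds. Splitting according to the half of $[0,L]$ in which $x$ is visited gives
$$\mathbb P(X_0=a,\ x\in R,\ X_L=b)\le\frac{2(u(a)+u(b))}{n^2}.$$

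Use $w\le1$ in the sum over close pairs, and $w(y,z)\le u(y)u(z)/q$ in the other three terms. Up to constants, the four averages are at most
$$\frac{(\sum u^2)^2}{L^2},\qquad\frac{q\sum u^2}L,\qquad\frac{(\sum u^2)^2}{Lnq},\qquad\frac{(\sum u^2)(\sum u)}{n^2q}.$$
Since $\sum u=L+1$ and $\sum u^2\lesssim Lq$, each is $\tilde O(q^2)$. ∎

## 5. Decoupling

**Proposition 5.1.** *For every $r_0$ there is $r_1\ge r_0$ such that, whenever $x\in A\subset B(x,r_0)$,*
$$\mathcal D\big(A\subset U;\ U\setminus B(x,r_1)\big)\lesssim pq.$$

*Proof.* Choose $r_1\ge r_0+\rho_1$ so that $\sum_{z\in B(x,r_0)}G_L(y,z)\le\epsilon/4$ for all $y\in V':=V\setminus B(x,r_1)$. Put $S=U\cap V'$ and $E=\{A\subset U\}$.

Recall that $t=mL$, so $m\lesssim1/q$. Let $\xi_i=X_{iL}$, and let $R_i$ be the range of the walk during $[(i-1)L,iL]$. Write $\mathbb P^\xi$ for the conditional law given $\xi=(\xi_0,\dots,\xi_m)$. Under it the blocks are independent bridges. Put $I_i=1\{R_i\cap A\ne\emptyset\}$ and $Y=\sum I_i$, so that $E=\{Y=0\}$.

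**Step 1: the skeleton $\xi$.** For scattered $F\subset V'$ put
$$q_i=\mathbb P^\xi(I_i=1),\qquad q_i(F)=\mathbb P^\xi(R_i\cap F\ne\emptyset,\ I_i=0).$$
Proposition 4.1 with $W=\emptyset$ gives $\mathbb Eq_i^2+\mathbb Eq_i(F)^2\lesssim q^2$.

Let $\varpi=\mathbb P(y\in R_1)$, which does not depend on $y$. Counting visits to $y$ gives $\varpi\ge q/G_L(y,y)$, so $m\varpi\ge(\alpha-o(1))\log n$. Also $\mathbb P(y,z\in R_1)\le2\varpi G_L(y,z)$. By the choice of $\rho$ and $r_1$,
$$\mathbb Eq_i(F)\ge\sum_{y\in F}\mathbb P\big(R_i\cap(F\cup A)=\{y\}\big)\ge(1-\epsilon)|F|\varpi .$$
Put $\Lambda=\mathbb E\sum q_i$. Then $\Lambda\ge m\varpi$, so $e^{-\Lambda}\lesssim p$.

The law of $\xi$ is at negligible distance from that of an i.i.d. uniform sequence. For such a sequence, the even-indexed $q_i$ are independent, and so are the odd-indexed ones. The same holds for the $q_i(F)$. Hence
$$\mathbb E\Big(\sum q_i-\Lambda\Big)^2+\mathbb E\sum q_i^2\lesssim q.\tag{5.1}$$

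For independent nonnegative variables $Z_i$, the bound $e^{-z}\le1-z+z^2/2$ yields
$$\mathbb P\Big(\sum Z_i\le\mathbb E\sum Z_i-b\Big)\le\exp\Big(-\frac{b^2}{2\sum\mathbb EZ_i^2}\Big)\qquad(b>0).$$
There are at most $kn^k$ scattered sets. So the following event $\mathcal G$ fails with negligible probability:
$$\sum_iq_i\ge\Lambda-1,\qquad\sum_iq_i(F)\ge(1-\epsilon)^2\alpha|F|\log n\quad\text{for all scattered }F\subset V'.$$
Let $\mathcal G'=\mathcal G\cap\{\sum q_i^2\le\frac14\}$. By (5.1), $\mathbb P(\mathcal G\setminus\mathcal G')\lesssim q$.

Put $Z=\mathbb P^\xi(E)=\prod(1-q_i)$. On $\mathcal G$ we have $Z\le e^{1-\Lambda}\lesssim p$. On $\mathcal G'$ we also have $|\log Z+\Lambda|\le|\sum q_i-\Lambda|+\sum q_i^2$. Together with (5.1), this gives $\mathbb E(\sqrt Z-e^{-\Lambda/2})^2\lesssim pq$.

Write $\mathcal D^\xi$ for $\mathcal D$ computed under $\mathbb P^\xi$, and note that $\mathcal D^\xi(E;S)\le2Z$. Applying (2.1) with $b=e^{-\Lambda/2}$, we obtain
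$$\mathcal D(E;S)\le\mathcal D(E;(S,\xi))\le4\,\mathbb E[\mathcal D^\xi(E;S);\mathcal G']+\tilde O(pq).\tag{5.2}$$

**Step 2: interpolation.** Fix $\xi\in\mathcal G'$. For $\theta\in[0,1]$, let $\mathbb P_\theta$ have density proportional to $\theta^Y$ with respect to $\mathbb P^\xi$, and let $\nu_\theta$ be the law of $S$ under $\mathbb P_\theta$. Then
$$\mathcal D^\xi(E;S)=Z\,\mathrm H^2(\nu_0,\nu_1).$$
The blocks remain independent under $\mathbb P_\theta$. For $\theta>0$ the score is $(Y-\mathbb E_\theta Y)/\theta$.

Define $W_i$ as in Lemma 2.3. We check that $W_i$ is thin under $\mathbb P_\theta$. If a scattered set $F$ lies in $W_i$, then the number $Y_F$ of blocks meeting $F$ is at most $k+1$. Under $\mathbb P_\theta$, block $j$ meets $F$ with probability at least $q_j(F)$. Hence
$$\mathbb P_\theta(F\subset W_i)\le\epsilon^{-k-1}\,\mathbb E_\theta\epsilon^{Y_F}\le\epsilon^{-k-1}n^{-(1-\epsilon)^3\alpha|F|}\le n^{-\alpha'|F|}.$$

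Tilting can only decrease the conditional probability of $\{I_i=1\}$ given the trace of $R_i$ on a fixed set. It multiplies the law of block $i$ by a density at most $1/(1-q_i)\le2$. Since $W_i$ is independent of block $i$, Proposition 4.1 gives
$$\mathbb E_\theta\big[\mathbb E_\theta[I_i|W_i,R_i\cap W_i]^2\big]\le2|A|\sum_{z\in A}\Psi_z(\xi_{i-1},\xi_i).$$
By (4.1), $\mathbb E_\theta(|R_i\cap W_i|-K)_+\le n^{-9}$. So Lemma 2.3 gives, uniformly in $\theta$,
$$\operatorname{Var}_\theta\mathbb E_\theta[Y|S]\le C\,\Theta(\xi),\qquad\Theta(\xi):=n^{-8}+\sum_{i=1}^m\sum_{z\in A}\Psi_z(\xi_{i-1},\xi_i).$$

Let $\theta_0=n^{-10}$. Lemma 2.2 gives $\mathrm H(\nu_{\theta_0},\nu_1)\le C\sqrt{\Theta(\xi)}\log n$. Also $\mathrm H^2(\nu_0,\nu_{\theta_0})\le2\mathbb P_{\theta_0}(Y>0)\le4m\theta_0$. Thus $\mathcal D^\xi(E;S)\lesssim p\,\Theta(\xi)$ on $\mathcal G'$.

Finally $\mathbb E\Theta(\xi)\lesssim mq^2\lesssim q$, and (5.2) completes the proof. ∎

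## 6. Approximation by independent clusters

### Proof of Theorem 2(a)

Since $2\alpha>1$, Lemma 3.2 and (3.1) show that for all large fixed $r$,
$$\mathbb P(x,y\in U)\le n^{-1-c}\qquad\text{whenever }\operatorname{dist}(x,y)>r.\tag{6.1}$$
If $x\in U$ belongs to no cluster, then $U\cap B(x,2r)$ contains two points at distance greater than $r$. For each $x$, this has probability $O(n^{-1-c})$. So $U$ is the union of its clusters with probability $1-O(n^{-c})$.

For each of the $O(n)$ nonempty sets $Q$ of diameter at most $r$, let $\eta_Q$ indicate that $Q$ is a cluster. By Lemma 2.1 it suffices to prove
$$\mathcal D(\eta_Q=1;\eta_{-Q})\le n^{-1-c}.\tag{6.2}$$

**A dichotomy.** We claim that either $p_Q$ is negligible, or
$$p_Q=(1-o(1))\,\mathbb P(Q\subset U).\tag{6.3}$$
The function $f_Q$ is a positive multiple of the mean hitting time of $Q$. So $f_Q\ge0$, and $f_Q\ge Pf_Q$ off $Q$. By (3.1), $f_Q\ge\frac12$ outside a neighbourhood $Q^+$ of $Q$ of bounded size.

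Suppose that some component of $V\setminus Q$ lies inside $Q^+$. It contains a neighbour of $Q$. If $Q$ is a cluster, the walk visits that neighbour and avoids $Q$, so it spends all of $[0,t]$ in the component. In this case $p_Q\le Ce^{-ct}$.

Otherwise, every $y\notin Q$ is joined to $V\setminus Q^+$ by a path of bounded length avoiding $Q$. Hence $f_Q(y)\ge c$. The Schur complement formula gives
$$\operatorname{cap}(Q\cup\{y\})-\operatorname{cap}Q=\frac{f_Q(y)^2}{g-G(y,Q)G_Q^{-1}G(Q,y)}\ge\frac{f_Q(y)^2}g\ge c.$$
Lemma 3.2 and a union bound over the vertices $y$ within distance $r$ of $Q$ now give (6.3).

Since $\mathcal D(\eta_Q=1;\cdot)\le2p_Q$, we may assume (6.3) in proving (6.2).

**Passing to the far field.** Fix $x\in Q$. Take $r_1$ from Proposition 5.1 with $r_0=2r$, and put $S=U\setminus B(x,r_1)$. Let $\tilde\eta$ be the family of cluster indicators of $S$, with the index $Q$ omitted.

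We have $\tilde\eta=\eta_{-Q}$ if $U\cap B(x,r_1)=\emptyset$. The same holds if $\eta_Q=1$ and $U\cap B(x,r_1)=Q$. Thus $\mathbb P(\tilde\eta\ne\eta_{-Q})\le Cp$, and by (6.1), $\mathbb P(\eta_Q=1,\tilde\eta\ne\eta_{-Q})\le Cn^{-1-c}$. Since $\tilde\eta$ is a function of $S$, the triangle inequality for $\mathrm H$ gives
$$\mathcal D(\eta_Q=1;\eta_{-Q})\le3\,\mathcal D(\eta_Q=1;S)+Cn^{-1-c}+Cp^2.\tag{6.4}$$

**Inclusion–exclusion.** The indicator $\eta_Q$ is a signed sum of boundedly many indicators $1\{A\subset U\}$ with $Q\subset A\subset B(x,2r)$. By (6.3), each has mean at most $2p_Q$.

For any event $E$, put $\delta_E=\mathbb P(E|S)-\mathbb P(E)$. Then, with universal constants,
$$\mathcal D(E;S)\asymp\mathbb E\frac{\delta_E^2}{\mathbb P(E)+|\delta_E|}.$$
The integrand increases with $|\delta_E|$, and $|\delta_{\{\eta_Q=1\}}|\le C\max_A|\delta_{\{A\subset U\}}|$. By Proposition 5.1,
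$$\mathcal D(\eta_Q=1;S)\le C\sum_A\mathcal D(A\subset U;S)\lesssim pq=n^{-1-(\alpha-\gamma)+o(1)}.$$
With (6.4), this proves (6.2). ∎

### From clusters to independent points

Let $\mu=\sum_{|Q|\ge2}p_Q$. We claim that if $\alpha>\gamma$ and $\mu=O(1)$, then
$$d_{TV}(U,\mathcal B)=1-e^{-\mu}+o(1).\tag{6.5}$$

By transitivity, $x$ lies in a cluster of size at least two with probability $O(\mu/n)$. With the observation after (6.1), this gives $p_{\{x\}}=p-O(1/n)$. So the singletons selected in $\Pi_r$ form an i.i.d. set whose squared Hellinger distance from $\mathcal B$ is $O(1/(np))=o(1)$.

Independently, no larger set is selected with probability $e^{-\mu}+o(1)$. If one is selected, then $\Pi_r$ contains two points within distance $r$. For $\mathcal B$, that has probability $O(np^2)=o(1)$. Now (6.5) follows from Theorem 2(a).

By Lemma 3.2, $\mu\le n^{1-\alpha/\alpha_*+o(1)}$. Also $\alpha_*\ge\frac12$, because $G\ge-Cq$. So if $\alpha>\max(\alpha_*,2\beta)$, then $\alpha>\gamma$ and $\mu\to0$. This proves the first half of Theorem 3.

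## 7. Singularity, and the torus

### Counting pairs

This statistic is due to [MS]. Take distinct vertices $x,y$ at bounded distance, and let $\mathcal O$ be the orbit of $\{x,y\}$ under automorphisms. Then $|\mathcal O|\asymp n$. Let $\mathcal T(Z)$ be the number of pairs of $\mathcal O$ contained in a set $Z$.

Since $G(x,y)=G_L(x,y)-O(q)\ge c$, Lemma 3.2 gives
$$\mathbb E\mathcal T(U)\ge n^{1+c}p^2.\tag{7.1}$$
We claim that
$$\mathbb E\mathcal T(U)\ge n^{c}\quad\Longrightarrow\quad\mathcal T(U)/\mathbb E\mathcal T(U)\to1\text{ in probability}.\tag{7.2}$$

Let $F,F'\in\mathcal O$. If all entries of $G$ between $F$ and $F'$ are at most $\log^{-2}n$ in absolute value, then $\operatorname{cap}(F\cup F')=\operatorname{cap}F+\operatorname{cap}F'+O(\log^{-2}n)$. In that case $\mathbb P(F\cup F'\subset U)=(1+o(1))\mathbb P(F\subset U)^2$. By (3.3), each $F$ has at most $(\log n)^C$ exceptional partners $F'$. Chebyshev's inequality gives (7.2).

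Under the hypothesis of (7.2), the bound (7.1) implies $\mathbb E\mathcal T(U)\ge n^cp\sqrt n$. So by the coupling after (3.4), the same asymptotics for $\mathcal T(U)$ hold for the non-lazy walk.

Now suppose that $\alpha<\alpha_*$. Choose $y\neq x$ to maximise $G(x,y)$. The maximum is at least $c$, so by (3.1) the distance from $x$ to $y$ is bounded. Then $\mathbb E\mathcal T(U)=n^{1-\alpha/\alpha_*+o(1)}$, whereas $\mathbb E\mathcal T(\mathcal B)=O(np^2)$. By (7.1), (7.2) and Markov's inequality, $d_{TV}(U,\mathcal B)\to1$. The remaining case $\alpha<2\beta$ of Theorem 3 follows from Theorem 2(b).

### Proof of Theorem 2(b)

Let $\mathcal Z$ have density $p'$, and fix a small $\delta>0$. If $p'\ge n^\delta p$, then $|\mathcal Z|$ is concentrated around $np'\gg\mathbb E|U|$, so size distinguishes the two sets. We may therefore assume $p'\le n^\delta p$.

If $\alpha\le\frac12$, use a pair at distance $r+1$. By (7.1) the hypothesis of (7.2) holds, while $\mathbb E\mathcal T(\mathcal Z)=O(n^{1+2\delta}p^2)$. For small $\delta$, the statistic $\mathcal T$ distinguishes the two sets.

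It remains to treat $\frac12<\alpha<\gamma=2\beta$. Here the lazy and non-lazy uncovered sets agree with probability tending to $1$, and $pL\ge n^c$. We show that $U$ fluctuates too much along the slowest eigenfunction.

The Alon–Milman bound $D\le C\lambda^{-1/2}\log n$ [AM] and Lemma 3.1 give $1/\lambda=Ln^{o(1)}$. Project a point mass onto the $\lambda$-eigenspace of $I-P$, and normalise to obtain $\varphi$ with $\|\varphi\|=1$. By transitivity, $\|\varphi\|_\infty^2$ is the multiplicity of $\lambda$. This is at most $\lambda^2\sum_{x,y}G(x,y)^2\lesssim1$. Put
$$\varphi(U)=\sum_{x\in U}\varphi(x),\qquad J=\sum_{s=0}^t\varphi(X_s),\qquad\sigma^2=2t/\lambda=n^{1+o(1)}L.$$

We compute three second moments. First,
$$\mathbb EJ^2=\sum_{s,s'}(1-\lambda)^{|s-s'|}=(1+o(1))\sigma^2.$$

Second, when $|G(x,y)|\le\log^{-2}n$, Lemma 3.2 gives
$$\mathbb P(x,y\in U)=p^2\Big(1+\frac{2t}{ng^2}G(x,y)+\tilde O\big(G(x,y)^2+q^2\big)\Big).$$
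For the other $\tilde O(n)$ pairs, including the diagonal, the error in this formula is $\tilde O(p)$. Since $\sum\varphi=0$ and $G\varphi=\varphi/\lambda$,
$$\mathbb E\varphi(U)^2=p^2\sigma^2/g^2+\tilde O(p^2L^2+np)=(1+o(1))\,p^2\sigma^2/g^2.$$

Third, use the notation from the proof of Lemma 3.2 with $F=\{x\}$, and put $\omega=b_0\omega_0$. Then
$$\mathbb E[\varphi(X_s);x\in U]=\langle P_F^s1,\varphi\,P_F^{t-s}1\rangle.$$
For every $s$, the function $(1-\mu_0)^{-s}P_F^s1$ is within $\tilde O(q)$ of $1$ in norm. For $s\ge L$ it differs negligibly from $\omega$. So the last display is always $\tilde O(pq)$, and for $L\le s\le t-L$ it equals
$$(1-\mu_0)^t\big(2\langle\omega,\varphi\rangle+\tilde O(q^2)\big).$$

The function $(I-P)\omega$ has mean zero and equals $\mu_0\omega$ off $x$. Hence $(I-P)\omega=\mu_0\omega-n\mu_0b_0^2\,1_{\{x\}}$. Pairing with $\varphi$ gives $(\lambda-\mu_0)\langle\omega,\varphi\rangle=-\mu_0b_0^2\varphi(x)$. Since $\mu_0\sim1/(gn)$, summing over $s$ and $x$ yields
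$$\mathbb E[\varphi(U)J]=-(1+o(1))\,p\sigma^2/g+\tilde O(pL^2)=-(1+o(1))\,p\sigma^2/g.$$

The three moments together give
$$\mathbb E\big(\varphi(U)+pJ/g\big)^2=o(p^2\sigma^2).$$

Up to a remainder $\tilde O(L)$, the variable $J$ is a sum of $\lfloor t/L\rfloor$ block sums, each of size $\tilde O(L)$. Replacing the skeleton by an i.i.d. one, at negligible cost, makes these sums $1$-dependent. For centred $1$-dependent variables $Z_i$ whose sum has variance $\sigma^2$, the Kolmogorov distance of the normalised sum from the normal law is at most $C\sigma^{-3}\sum\mathbb E|Z_i|^3$ [S]. Here this bound is $\tilde O(\sqrt q)$.

Thus $J/\sigma$, and hence $g\varphi(U)/(p\sigma)$, converges to a standard normal. With probability tending to $1$,
$$\varphi(U)^2\ge n^{-\delta}(np)(pL).$$
On the other hand, $\mathbb E\varphi(\mathcal Z)^2\le Cnp'\le Cn^\delta(np)$. For small $\delta$, this distinguishes $U$ from $\mathcal Z$. ∎

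### Proof of Theorem 1

On the torus $\beta=1/d$. For $x,y$ at bounded distance, the lazy heat kernel agrees with that of $\mathbb Z^d$ up to time $N/3$. So Lemma 3.1 gives $G(x,y)=2g_d(x-y)+O(n^{-c})$, the factor $2$ coming from laziness.

Off the origin, $g_d$ is largest at the neighbours of the origin, where it equals $g_d(0)-1$. It is strictly smaller elsewhere, because from there the walk can escape without visiting those neighbours. With (3.1), this shows that $\alpha_*=\alpha_*(d)$.

For $d\ge4$ we have $\gamma=\frac12<\alpha_*(d)$. For $d=3$, Watson's value $g_3(0)=1.516\ldots>\frac32$ gives $\gamma=\frac23<\alpha_*(3)$. The two noncritical statements now follow from Theorem 3.

In the critical window, Lemma 3.2 and (6.3) give $p_Q=(1+o(1))e^{-s}/n$ for each of the $dn$ adjacent pairs $Q$. Every other $Q$ with $|Q|\ge2$ contains two non-adjacent points, so $p_Q\le n^{-1-c}$. Thus $\mu\to de^{-s}$, and (6.5) gives the limit profile. ∎

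## 8. Proof of Theorem 4

Here $P$ is the non-lazy transition matrix of $\mathbb Z^d$. Fix $x\in V_0$ and put $S=\mathcal H\setminus\{x\}$. Let $\mathbb P_v$ be the law of $(\phi_y)_{y\neq x}$ given $\phi_x=v$, and let $\nu_v$ be the law of $S$ under it.

Under $\mathbb P_v$, the field is a free field pinned to zero at $x$, shifted by $vh$. The function $h(y)=\operatorname{Cov}(\phi_x,\phi_y)/\operatorname{Var}\phi_x$ is harmonic at interior vertices other than $x$, and $0\le h(y)\le g_d(x-y)$. Differentiating the Gaussian density shows that the score is
$$\sum_{y\ne x}h(y)\zeta_y,\qquad\zeta=(I-P)\phi,$$
where the sum is over interior vertices. Given $(\phi_z)_{z\ne y}$, the variable $\zeta_y$ is standard normal.

Put $\chi_y=\mathbb E_v[\zeta_y\,|\,(\phi_z)_{z\ne y},1\{y\in\mathcal H\}]$. Then $\mathbb E_v[\zeta_y|S]=\mathbb E_v[\chi_y|S]$. The variable $\chi_y$ depends only on the field at $y$ and its neighbours, and it has mean zero given $(\phi_z)_{z\ne y}$. So $\chi_y$ and $\chi_{y'}$ are orthogonal unless $y$ and $y'$ are equal or adjacent. Therefore
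$$\mathbb E_v\Big[\mathbb E_v\Big[\sum_{y\neq x} h(y)\zeta_y\,\Big|\,S\Big]^2\Big]\le(2d+1)\sum_{y\ne x}h(y)^2\,\mathbb E_v\chi_y^2 .$$

For a standard normal $\zeta$ and an event $E$ of probability $\pi\in(0,1)$,
$$\mathbb E\big[\mathbb E[\zeta|1_E]^2\big]=\frac{\mathbb E[\zeta;E]^2}{\pi(1-\pi)}\le2\,\mathbb E[1+\zeta^2;E].$$
Indeed, use Cauchy–Schwarz if $\pi\le\frac12$, and the trivial bound $1$ otherwise. Truncating $\zeta_y$ at $\log n$ gives $\mathbb E_v\chi_y^2\le C\log^2n\;\mathbb P_v(y\in\mathcal H)+n^{-10}$, uniformly in $v$.

Put $\mathcal I(v)=\sum_{y\ne x}g_d(x-y)^2\,\mathbb P_v(y\in\mathcal H)$. This is nondecreasing in $v$, because $h\ge0$. By Lemma 2.2,
$$\mathrm H^2(\nu_v,\nu_{v'})\lesssim(v-v')^2\big(\mathcal I(\max(v,v'))+n^{-5}\big).$$

Let $\phi_x'$ be an independent copy of $\phi_x$. Joint convexity of $\mathrm H^2$, truncation of $|\phi_x-\phi_x'|$ at $\log n$, and symmetry give
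$$\mathcal D(x\in\mathcal H;S)\le\mathbb E\big[\mathrm H^2(\nu_{\phi_x},\nu_{\phi'_x});\,x\in\mathcal H\big]\lesssim\mathbb E[\mathcal I(\phi_x);\,x\in\mathcal H]+n^{-5}.$$
By Lemma 2.1, the squared total variation distance is therefore at most $n^{o(1)}$ times
$$n^{-4}+\sum_{x\ne y}g_d(x-y)^2\,\mathbb P(x,y\in\mathcal H).\tag{8.1}$$

The Gaussian tail bound for $\phi_x+\phi_y$ gives
$$\mathbb P(x,y\in\mathcal H)\le n^{-2\alpha g_d(0)/(g_d(0)+g_d(x-y))}.$$
So pairs within distance $\log n$ contribute at most $n^{1-\alpha/\alpha_*(d)+o(1)}$ to (8.1).

Since $g_d(z)\le C|z|^{2-d}$, we have $\sum_{x\ne y}g_d(x-y)^2\lesssim n^{2\gamma}$ with $\gamma=\max(\frac12,\frac2d)$. So the remaining pairs contribute at most $n^{2\gamma-2\alpha+o(1)}$. Both contributions are polynomially small, because $\alpha>\alpha_*(d)>\gamma$. ∎
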